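\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Computing with few liquid crystal fingers]{Computing with Few Liquid Crystal Fingers:\\ Universal logic and a matching memory bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cholesteric finger grows straight, turns left when obstructed and leaves a body that no finger can cross. Adamatzky et al.\ designed a one-bit half-adder from seven such fingers in a mobile automata model. We prove that a single working finger computes every Boolean function from one copy of each input, and adds two $n$-bit numbers using $O(n)$ obstacles. More generally, $k$ working fingers execute any Boolean program with $L$ instructions and $S$ bits of memory on a square of side $O(k^3L\,4^{S/k})$. Conversely, when turns are right angles, any $k$ fingers on a square of side $N$ can be predicted in polynomial time with $O(k\log N)$ bits of memory. Thus, for right-angle turns, devices of polynomial area with $k$ working fingers compute exactly the functions computable non-uniformly in polynomial time and $O(k\log n)$ space.
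\end{abstract}

\maketitle

\section{Introduction}

In a sufficiently thin cell with homeotropic anchoring, the helix of a cholesteric liquid crystal (LC) is unwound. An electric field can restore the twist inside narrow elongated domains, the cholesteric fingers. Adamatzky, Kitson, De Lacy Costello, Matranga and Younger~\cite{source} nucleated fingers at chosen sites and observed that they avoid one another by turning in a fixed direction. They modelled the tips by mobile automata and designed a one-bit half-adder in the style of collision-based computing~\cite{ft}. It uses fourteen obstacles, three constant fingers and two copies of each input. Splitting of signals was not treated, and no larger circuit was given.

We know of no later extension of that design. Later work on LC logic uses other structures, such as the nematic defects from which Kos and Dunkel obtain {\sc nand} and {\sc nor} gates in simulation~\cite{kd}. The closest mathematical results concern other growth processes. Griffeath and Moore~\cite{gm} built arbitrary circuits from ladders that turn and block each other in a cellular automaton. Eppstein and Erickson~\cite{ee} did so with rays that stop at each other's trails. In both constructions the number of growing objects increases with the circuit. Single agents such as turmites~\cite{turmites} and self-avoiding Turing machines~\cite{nt} can also compute, but they write symbols and can turn both ways.

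In view of~\cite{gm,ee}, one expects an unlimited supply of fingers to simulate circuits. We ask what a \emph{given number} of fingers can do. A finger has no internal memory beyond its heading, and it can neither turn right nor cross itself. We show that on a square of side $N$ each finger is nevertheless worth $\Theta(\log N)$ bits of rewritable memory. The lower bound comes from interleaved spirals, in which a number is stored as a distance from the edge of the device. The upper bound holds for all arrangements of obstacles and seeds, although even one body may contain of order $N$ turns that later collisions depend on.

Sect.~\ref{model} fixes the model and Sect.~\ref{spirals} gives the spiral layout. We program it for one finger in Sect.~\ref{one} and for many fingers in Sect.~\ref{many}. The memory bound is proved in Sect.~\ref{prediction}. The two directions are combined in Sect.~\ref{power}, and Sect.~\ref{discussion} describes the limits of the results.

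\section{Mobile automata model of finger devices}
\label{model}

A \emph{device} of side $N\ge2$ occupies the lattice $\{0,\dots,N\}^2$. We identify each node with the unit cell centred on it. Some nodes are obstacles. Each finger has a seed node, occupied from the start, an axis-parallel heading and an integer release time in $[0,N^2]$. The nodes it visits form its \emph{trail} and stay occupied. A finger that leaves the square is stopped. We use two rules of motion.

\emph{Right-angle rule.} In each time step the released fingers act one after another in a fixed order. A finger moves to the node ahead if that node is empty. Otherwise it turns left and moves to the node now ahead. If that node is occupied too, the finger stops for good. This is the idealisation in which the gates of~\cite{source} are drawn.

\emph{Half-degree rule.} This is the rule simulated in~\cite{source}. The tip has a real position and makes moves of length $1/2$. Before a move it rotates left in increments of $\pi/360$ until the target point is free. We count a point as free if it lies in an empty cell or in the tip's current cell. We assume that the threshold on attempts permits a quarter turn at every collision, and we count two moves as one time step.

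\begin{lemma}\label{wall}
Let a finger with axis-parallel heading meet a straight wall that extends at least $60$ cells to its left, counting the cell ahead. Let the cells to its left along the wall be empty. Then it occupies the same cells under both rules and leaves exactly parallel to the wall. The travel times differ by $O(1)$.
\end{lemma}

\begin{proof}
Let the heading be north. At first contact the tip is within $1/2$ of the wall. A move due west is always accepted, so the heading never passes west and the tip stays in the row next to the wall. An oblique move approaches the wall by at least $\tan(\pi/360)$ per unit of westward travel. Hence there are at most $1/\sin(\pi/360)<115$ oblique moves, and together they carry the tip at most $\frac12\cot(\pi/360)<58$ to the west. The heading therefore becomes exactly west before the wall ends.
\end{proof}

As in~\cite{source}, an \emph{input finger} labelled $x_i$ is present exactly when $x_i=1$, and several input fingers may have the same label. We require input fingers to be passive. Each has a prescribed path, which is part of the description of the device. If present, it fills exactly this path before any other finger tries to enter it. All remaining fingers are \emph{working fingers}, and $k$ denotes their number. An output is a \emph{window}, that is, a straight row of nodes. It reads $1$ if some finger passes through it.

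\section{Interleaved spirals}
\label{spirals}

All our devices consist of $k$ fingers that spiral inwards side by side. We first describe the arithmetic they perform and then place the obstacles.

A \emph{scheme} with parameters $k,T,W$ has \emph{stages} $(j,t)$, where $1\le j\le k$ and $0\le t\le T$. Each stage has a value $v(j,t)\in\{0,\dots,W-1\}$, with $v(j,0)=0$. Write $\top=W-1$. The \emph{outer neighbour} of $(j,t)$ is $(j-1,t)$ if $j>1$, and $(k,t-4)$ if $j=1$ and $t\ge4$.

Each stage with $t\ge1$ has a \emph{table} $g$, an arbitrary map from values to values. Put $b=g(v(j,t-1))$. The stage has exactly one of four types.
\begin{itemize}
\item A \emph{plain} stage or a \emph{leading} stage has value $b$.
\item A stage \emph{reading} $x_i$ has value $b$ if $x_i=0$ and $\top$ if $x_i=1$. Its table never takes the value $\top$.
\item A \emph{following} stage has value $\max(a,b)$, where $a$ is the value of its outer neighbour.
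\end{itemize}
The leading stages are exactly the outer neighbours of the following stages. Stages with $t=0$ or $t=T$ are plain, and of two consecutive stages of a finger at least one is plain.

\begin{lemma}\label{layout}
Every scheme is realised, under both rules, by a device of side $O(kTW)$ with $O(kTW)$ obstacle nodes, $k$ working fingers and one input finger per reading stage. All fingers are released at time $0$. For each plain stage, a window can test whether its value lies in a given interval.
\end{lemma}

\begin{proof}
By adding a plain stage we may assume that all tables at $t=T$ are identically $0$. Number the sides of the square $0,1,2,3$ anticlockwise. In stage $(j,t)$, finger $j$ will travel anticlockwise, parallel to side $t\bmod4$. Its \emph{depth} is its distance from that side.

\emph{Lanes.} Give $(j,t)$ the slot $s=k\lfloor t/4\rfloor+j$. Its outer neighbour has slot $s-1$ on the same side. Put $D(s,v)=128(sW+v)$. The intended depth of a stage that is not following is $D(s,v(j,t))$. The intended depth of a following stage is
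\[
D(s-1,b)+64\quad\text{if } b\ge a,\qquad D(s-1,a)+1\quad\text{if } b<a .
\]
The depths given by these formulas, for all values, are the \emph{lanes} of the stage. On a given side, a lane determines both the stage and its value. Every lane is congruent to $0$, $1$ or $64$ modulo $128$. For every input, the intended depths on each side increase strictly with the slot.

Let $H=D(s_{\max}+1,0)=O(kTW)$, where $s_{\max}$ is the largest slot. Let $\Delta=CTW$ for a large absolute integer constant $C$, and let $N=4(H+2k\Delta)$. All intended turns take place in the four corner squares of side $H$. Finger $j$ is seeded in lane $D(j,0)$ of side $0$, at distance $N/2+j\Delta$ from side $1$. Its last stage ends at the middle of a side in a \emph{dead end}. This is a node whose eight neighbours, except the one from which it is entered, are obstacles. These obstacles meet no other lane.

\emph{Obstacles.} In the corner where stage $(j,t)$ begins, let $u$ and $w$ be the distances from sides $t-1$ and $t$. The finger arrives with $w$ decreasing and leaves with $u$ increasing. Consider each lane $u_0$ of $(j,t-1)$, and let $b$ be the image of its value under the table of $(j,t)$. Put $w_0=D(s-1,b)+64$ if $(j,t)$ is following, and $w_0=D(s,b)$ otherwise. Place the bar
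\[
\{(u,w_0-1): u_0\le u<u_0+60\}.
\]
It deflects a finger from lane $u_0$ into lane $w_0$.

If $(j,t)$ is reading, let $s'$ be the slot of the plain stage $(j,t-1)$. The input finger runs in the row $w=D(s,\top)-1$, from a seed at $u=D(s'+1,0)-1$ to a dead end at $u=D(s',0)-2$. This row of the corner contains no bar, since the table omits $\top$.

\emph{The intended paths are free.} In each corner square the paths are L-shaped. Both coordinates of their vertices increase strictly with the slot, so they are nested and disjoint. Outside the corner squares they are parallel and have distinct depths.

Bars and input trails lie in rows congruent to $-1$ or $63$ modulo $128$, so no departing finger meets them. A bar crosses only the arriving lane for which it was placed, with one exception: the bar for a leader's lane $u_0$ also crosses its follower's lane $u_0+1$. The next stages of both are plain, and the follower's has the larger slot. The follower therefore turns before it reaches that bar.

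An input trail crosses only lanes of $(j,t-1)$. Its dead end crosses no arriving lane. The only departing lane that the dead end meets belongs to $(j,t)$, which starts at a larger $u$ and moves away from it.

It follows that an arriving finger has at most two possible blockers: its own bar, and either the input trail or the leader's trail. The one with larger $w$ is met first. This gives exactly the intended depth, provided that the trail is already there.

\emph{The trails arrive in time.} Suppose that all fingers follow their intended paths. The input fingers finish within $128W+O(1)$ steps, before any working finger reaches a corner square.

The depths of $(j-1,t)$ and $(j,t)$ differ by less than $384W$. So corresponding segments of these fingers differ in length by $O(W)$, apart from the initial stagger $\Delta$. Each turn changes the time by $O(1)$. For large $C$, finger $j$ therefore begins every stage $t\ge1$ between $\Delta/2$ and $2\Delta$ steps after finger $j-1$. A leader $(j-1,t)$ needs only $384W+O(1)<\Delta/2$ steps to get $60$ nodes past the arriving lane of its follower.

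A leader $(k,t-4)$ begins at most $2k\Delta$ steps after $(1,t-4)$ begins, and lays the required nodes within $H+O(1)$ further steps. Its follower $(1,t)$ begins at least $4(N-2H)-O(1)$ steps after $(1,t-4)$, which is later.

By induction on time, every finger follows its intended path. Every turn on these paths satisfies the hypotheses of Lemma~\ref{wall}, so the induction is valid under both rules. Finally, a window placed across the appropriate lanes of a plain stage, on a part of the side that the stage traverses outside the corner squares, is met by no other stage.
\end{proof}

\section{Logic and $n$-bit addition with one finger}
\label{one}

A finger that hits an input trail slides along it, whichever lane it came from. Reading a $1$ thus erases the value that the finger carries. The value can be recovered one lap later from the finger's own body.

\begin{theorem}\label{single}
Consider a variable $y\in\{1,\dots,Q\}$ with a fixed initial value, and a fixed sequence of $L$ operations. Each is either an update $y\leftarrow F(y,x_i)$ or $y\leftarrow F(y)$, or the output of a bit $\varphi(y)$. The functions may differ between operations. The sequence is executed, under both rules, by a device with one working finger, side $O(LQ)$, $O(LQ)$ obstacle nodes and one input finger per use of an input.
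\end{theorem}

\begin{proof}
Take $k=1$ and $\top=2Q+1$. An update $y\leftarrow F(y,x_i)$ takes six stages:
\[
\begin{array}{c|c|c|c}
\text{stage}&\text{type}&\text{value if }x_i=0&\text{value if }x_i=1\\\hline
t&\text{leading}&y&y\\
t+1&\text{plain}&y&y\\
t+2&\text{reading }x_i&y&\top\\
t+3&\text{plain}&Q+y&0\\
t+4&\text{following}&Q+y&y\\
t+5&\text{plain}&F(y,0)&F(y,1)
\end{array}
\]
Stage $t+4$ takes the maximum of the values of stages $t+3$ and $t$. The result determines both $y$ and $x_i$, so the last row is given by a table. Initialisation and updates $y\leftarrow F(y)$ are single plain stages. For an output, one plain stage maps $y$ to $y+Q\varphi(y)$ and carries a window for the values above $Q$. The next stage restores $y$. Now apply Lemma~\ref{layout}.
\end{proof}

\begin{corollary}
With one working finger and one copy of each input:
\begin{enumerate}
\item every function $\{0,1\}^n\to\{0,1\}^m$ is computed on a square of side $O((n+m)2^n)$;
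\item two $n$-bit numbers are added on a square of side $O(n)$ with $O(n)$ obstacle nodes.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $y$ record all the inputs. For (2), let $y$ encode a total $r\in\{0,1,2,3\}$, initially $0$. For each pair of digits $x,x'$, least significant first, perform $r\leftarrow\lfloor r/2\rfloor+x$ and $r\leftarrow r+x'$, and output $r\bmod 2$. At the end output $\lfloor r/2\rfloor$.
\end{proof}

For the half-adder alone, the right-angle rule permits a much smaller design if the inputs are allowed to collide. Shift the origin into the square. Seed $x$ at $(-1,0)$ heading east and $x'$ at $(2,0)$ heading west, and release them together. Use three obstacles: the nodes $(-3,0)$ and $(-2,-3)$, and the bar $\{4\}\times\{-2,-1,0\}$. Alone, $x$ turns north at $(3,0)$. Alone, $x'$ turns at $(-2,0)$, $(-2,-2)$ and $(3,-2)$. In both cases a finger leaves northwards in column $3$, which represents the sum. If both are present they meet head-on. Then $x$ leaves northwards in column $0$, which represents the carry, and $x'$ leaves southwards in column $1$.

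\section{Execution of programs by $k$ fingers}
\label{many}

A \emph{program} has $S$ one-bit registers, initially $0$, and a fixed list of $L$ instructions. Each instruction reads an input into a register, stores the {\sc nand} of two registers in a register, or outputs a register. One finger needs a number of lanes exponential in $S$ to hold this memory. Several fingers can share it.

\begin{theorem}\label{lower}
For every $k\ge1$, every such program is executed, under both rules, by a device with $k$ working fingers and side $O(k^3L\,4^{S/k})$. There is one input finger per read instruction, and all fingers are released at time $0$.
\end{theorem}

\begin{proof}
For $k=1$ use Theorem~\ref{single} with $Q=2^S$. Let $k\ge2$, and regard the current values $v_1,\dots,v_k$ as a ring with indices modulo $k$. A scheme can perform any sequence of the following operations: apply a table to $v_j$; set $v_j\leftarrow x_i\top$; set $v_j\leftarrow\max(v_{j-1},v_j)$. Indeed, perform the $p$th operation at stage $(j,6p)$ and use identity tables elsewhere. For a maximum, the leader is $(j-1,6p)$ or $(k,6p-4)$, and it holds the current value of $v_{j-1}$. Only stages with even $t$ are not plain, so we obtain a scheme by ending with an odd $t$.

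Distribute the registers among $k-1$ \emph{words}, each with $\lceil S/(k-1)\rceil$ registers and two spare bits. Encode a word by a number in $\{1,\dots,Q\}$, where $Q\le8\cdot4^{S/k}$, and take $\top=2Q+1$. One finger holds a \emph{token} $e\top$ with $e\in\{0,1\}$, and the others hold the words.

Suppose $(v_{j-1},v_j)=(y,e\top)$. Take the maximum into $v_j$, apply the table $y\mapsto Q+y$, $\top\mapsto0$, and take the maximum again. Now $v_j=Q+y$ if $e=0$ and $v_j=y$ if $e=1$, while $v_{j-1}$ is still $y$. Two more tables complete the \emph{exchange}
\[
(y,\;e\top)\longmapsto(\varphi(y)\top,\;F(y,e)),
\]
for any bit-valued $\varphi$ and word-valued $F$. An exchange preserves the cyclic order of the words. Repeated exchanges therefore take the token past each word in turn.

In $O(k)$ exchanges the token can reach any word and copy any of its bits to a spare bit of the next word visited. So $O(k^2)$ exchanges copy a register to a spare bit of any word. For a {\sc nand}, bring the two operands to the destination word, using the first spare bits for one and the second spare bits for the other, and apply a table. For a read, set the token to $x_i\top$ just before its exchange with the destination word. Outputs are made as in Theorem~\ref{single}. Including initialisation, we have $T=O(k^2L)$ and $W=2Q+2$. Lemma~\ref{layout} gives the stated side.
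\end{proof}

\begin{corollary}
A {\sc nand} circuit whose inputs and gates number $G\ge2$ is computed by a device of side $G^{O(1)}$ with $\lceil G/\log_2G\rceil$ working fingers and one copy of each input. The circuit may have arbitrary fan-out and need not be planar.
\end{corollary}

\begin{proof}
Give each input and each gate its own register. Then $L=O(G)$ and $4^{S/k}\le G^2$.
\end{proof}

\section{Prediction of finger patterns}
\label{prediction}

Direct simulation of a device stores the whole lattice. We now show that a bounded number of coordinates per finger is enough, at only a polynomial cost in time. The obstacles and seeds are given on a read-only tape. Input fingers are passive, so those present may be treated as obstacles.

\begin{theorem}\label{upper}
Under the right-angle rule, the trails of $k$ working fingers in any device of side $N$ can be computed by an algorithm that uses time $N^{O(1)}$ and work space $O(k\log N)$. The implied constants are absolute.
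\end{theorem}

We shall summarise the trails at any moment by $O(k)$ numbers, and show how to regenerate them from the summary.

\subsection*{Contacts}
Fix a moment between two moves. The trail of finger $j$ runs from its seed to its tip and consists of maximal straight segments $(j,1),\dots,(j,M_j)$. Let $\ell(j,m)$ be the length of a segment. Let $a(j,m)$ be the inner product of any of its points with the unit normal pointing to its right. Let $\tau(j,m)$ be the time of the first move along it, where the $j$th finger to act makes its moves at times in $\mathbb Z+j/(k+1)$. For $1<m<M_j$,
\begin{equation}\label{length}
\ell(j,m)=a(j,m-1)+a(j,m+1),\qquad \tau(j,m+1)=\tau(j,m)+\ell(j,m).
\end{equation}

A trail that has begun to wind inwards continues to do so, as is familiar for spiral self-avoiding walks~\cite{bh}. For $5\le m<M_j$,
\begin{equation}\label{inward}
a(j,m)<a(j,m-4)\quad\Longrightarrow\quad a(j,m+1)<a(j,m-3).
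\end{equation}
Indeed, by \eqref{length} the hypothesis says $\ell(j,m-1)<\ell(j,m-3)$. Segment $m$ then points at segment $m-3$ and cannot reach it. Hence $\ell(j,m)<\ell(j,m-2)$, which is the conclusion.

For $m\ge2$, segment $(j,m)$ begins at a corner $c$, where the finger was blocked by a neighbouring node $q$. If $q$ lies on a trail $i$, possibly with $i=j$, we call this a \emph{contact}. The unit edge $cq$ is its \emph{bridge}. It is perpendicular to $(j,m)$, lies on its right and is not an edge of any trail.

The contact is \emph{terminal} if $q$ is a seed or a tip. Otherwise $q$ lies on exactly one segment $(i,m+\delta)$ perpendicular to the bridge, and $\delta$ is the \emph{offset}. The contact is \emph{direct} if the two segments have the same heading, and \emph{reverse} otherwise. A direct bridge meets $(i,m+\delta)$ from the left, and a reverse bridge meets it from the right. The left neighbours of a corner belong to its own trail, so a bridge can meet a corner only from the right. In a direct contact, $q$ is therefore interior to its segment, and
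\begin{equation}\label{direct}
a(j,m)=a(i,m+\delta)-1,\qquad \tau(i,m+\delta)<\tau(j,m).
\end{equation}

\subsection*{Counting turns}
Along a simple closed rectilinear curve, the number of left turns minus the number of right turns is $4$ if the curve is anticlockwise and $-4$ otherwise. We apply this to curves made of pieces of trails and of non-terminal bridges. Each end of a bridge is assigned to the segment perpendicular to it. Suppose the curve enters a trail at segment $m$ and leaves it at segment $m'$. Its net number of left turns there, including entry and exit, is
\begin{equation}\label{turn}
m'-m+d(\sigma+\sigma').
\end{equation}
Here $d=1$ if it follows the trail forwards and $d=-1$ if backwards. The signs $\sigma,\sigma'$ are $1$ for a bridge on the left and $-1$ for a bridge on the right. The entry contributes $d\sigma$, the corners $m'-m$, and the exit $d\sigma'$.

The formula also covers degenerate cases. If a bridge is at a corner and the curve passes straight through it, the two turns counted there cancel. If both bridges are at one corner, it holds with $d=m'-m$. If both are at one node that is not a corner, it correctly gives $0$.

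A \emph{link} is a triple $(j,i,\delta)$ that occurs in some direct contact. Its \emph{range} is the interval $[\alpha,\beta]$ between the least and the greatest $m$ for which $(j,m)$ has such a contact.

\begin{lemma}\label{few}
There are $O(k)$ links, and $O(k)$ terminal or reverse contacts.
\end{lemma}

\begin{proof}
There are at most $2k$ seeds and tips, hence at most $8k$ terminal contacts. Trails and bridges form a plane graph. Contracting each trail to a point shows that at most $3k$ unordered pairs of distinct fingers have a contact. It remains to bound the contribution of each ordered pair $(j,i)$ by a constant.

Let $i\ne j$. Take two contacts, both direct or both reverse, at segments $m_1<m_2$ of finger $j$, with offsets $\delta_1,\delta_2$. Comparing headings gives $\delta_1\equiv\delta_2\pmod4$. The two bridges and the pieces of trail between them form a simple closed curve. Traverse it forwards along $j$. By \eqref{turn},
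\[
\delta_1-\delta_2-2+\varepsilon=\pm4,
\]
where $\varepsilon=\pm2$ is the last term of \eqref{turn} for trail $i$. Thus $|\delta_1-\delta_2|\le8$, and each kind of contact has at most three offsets. If two reverse contacts had the same offset, the curve would follow $i$ backwards with both bridges on the right. Then $\varepsilon=2$ and the total would be $0$, which is impossible. So there are at most three reverse contacts.

Let $i=j$. The blocker precedes the corner on the trail, so $\delta\le0$, and one bridge closes a loop. Formula \eqref{turn} gives $\delta=-4$ for a direct contact and $\delta=-6$ for a reverse one. In the latter case $a(j,m)=-a(j,m-6)-1$. Since $\ell(j,m-5)$ and $\ell(j,m-1)$ are positive, \eqref{length} yields
\[
a(j,m)<a(j,m-4),\qquad a(j,m-2)>a(j,m-6).
\]
By \eqref{inward}, at most two indices $m$ have this property.
\end{proof}

Within the range of a link, contacts may alternate irregularly with turns at obstacles. The next lemma makes it unnecessary to record which is which.

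\begin{lemma}\label{link}
For every $m$ in the range $[\alpha,\beta]$ of a link $(j,i,\delta)$,
\[
a(j,m)\le a(i,m+\delta)-1\qquad\text{and}\qquad\tau(i,m+\delta)<\tau(j,m).
\]
\end{lemma}

\begin{proof}
At $m=\alpha$ and $m=\beta$ this is \eqref{direct}. If $i=j$ then $\delta=-4$, the first claim follows from \eqref{inward}, and the second is clear. Assume $i\ne j$ and $\alpha<m<\beta$.

Slide the bridges at $\alpha$ and $\beta$ forwards by $1/2$ along their segments. This is possible because the blockers are interior nodes. Together with the two trails they bound a simple polygon. Traversed forwards along $j$, its boundary has $\beta-\alpha$ left turns on $j$, $\beta-\alpha$ right turns on $i$, and four right turns at the bridges. It is therefore clockwise. The interior lies to the right of $j$, the corners of $j$ are reflex, and all other corners are convex.

From a generic point of $(j,m)$ draw the perpendicular chord into the polygon. It cuts the polygon into two rectilinear polygons, each of which must have four more convex than reflex corners. If the chord ended on trail $j$, one of them would have only two convex corners. If it ended on a bridge, one would have only three. So it ends on a segment $(i,m')$. The part containing the first bridge has $m-\alpha$ reflex corners and $4+m'-(\alpha+\delta)$ convex corners. Hence $m'=m+\delta$, and $(i,m+\delta)$ lies strictly to the right of $(j,m)$. This is the first claim.

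By \eqref{length}, the first claim gives $\ell(j,m)<\ell(i,m+\delta)$ for $\alpha<m<\beta$. So the lag $\tau(j,m)-\tau(i,m+\delta)$ decreases as $m$ runs from $\alpha+1$ to $\beta$. It is positive at $\beta$, and hence positive throughout.
\end{proof}

\subsection*{Regenerating the trails}
The \emph{summary} of the configuration consists of:
\begin{itemize}
\item for each finger, $M_j$, the heading of its first segment, its tip and whether it has stopped;
\item all links with their ranges;
\item the triple $(j,m,a(j,m))$ for each terminal or reverse contact.
\end{itemize}
By Lemma~\ref{few} it has $O(k\log N)$ bits.

\begin{lemma}\label{replay}
Given the device and a summary, all segments can be listed with their indices in time $N^{O(1)}$ and space $O(k\log N)$.
\end{lemma}

\begin{proof}
Given the first node of $(j,m-1)$, the number $a(j,m)$ determines the first node of $(j,m)$. Say that $(j,m)$ \emph{needs} $(i,m+\delta)$ if $m$ is in the range of a link $(j,i,\delta)$. If $a(j,m)$ is not listed in the summary, it is the minimum of the following numbers:
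\begin{itemize}
\item the value obtained by extending $(j,m-1)$ until it is blocked by an obstacle, or $\infty$ if there is none on its way;
\item $a(i,m+\delta)-1$ for every segment $(i,m+\delta)$ that $(j,m)$ needs.
\end{itemize}
The first number is an upper bound because trails avoid obstacles. The others are upper bounds by Lemma~\ref{link}. The actual blocker makes one of them exact.

It remains to order these computations so that little is stored. Let $p_j$ be the least index for which $a(j,p_j)$ has not been computed, starting from $p_j=2$. Finger $j$ is \emph{finished} when $p_j>M_j$. We keep the first nodes of only its last nine computed segments. An unfinished finger $j$ may compute $a(j,p_j)$ and forget segment $p_j-9$, unless it \emph{waits} for some finger $i$ for one of two reasons:
\begin{enumerate}
\item[(A)] $(j,p_j)$ needs an uncomputed segment of $i$;
\item[(B)] an uncomputed segment of $i$ needs $(j,p_j-9)$.
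\end{enumerate}
Both conditions can be tested from the links and the numbers $p_j$. By (B), nothing is forgotten while it is still needed. This is the usual discipline for processes with bounded buffers, where deadlock requires a cycle of waiting~\cite{marked}. We use the geometry to exclude such a cycle.

In both cases $i$ is unfinished. Also $i\ne j$, because a link from a finger to itself has offset $-4$. So if every unfinished finger waits, there is a directed cycle of two or more distinct fingers, each waiting for the next. Choose a reason and a responsible link for each arc, and let $\nu$ be the number of arcs of type (B).

If $\nu=0$, Lemma~\ref{link} gives $\tau(i,p_i)\le\tau(i,p_j+\delta)<\tau(j,p_j)$ on every arc $j\to i$. This is impossible around a cycle.

Let $\nu\ge1$. For each arc $j\to i$ choose the bridge of any contact of its link. Call the change of segment index on crossing this bridge from $j$ to $i$ its \emph{jump}.
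\begin{itemize}
\item In case (A) the link is $(j,i,\delta)$ and $p_j+\delta\ge p_i$. The jump is $\delta\ge p_i-p_j$.
\item In case (B) the link is $(i,j,\delta)$ and $m+\delta=p_j-9$ for some $m\ge p_i$. The jump is $-\delta\ge p_i-p_j+9$.
\end{itemize}
The sum $J$ of the jumps is thus at least $9\nu$. The bridges are distinct, since otherwise the cycle would cross a single bridge in both directions and have $J=0$. Joining consecutive bridges along the trails gives a simple closed curve.

Sum \eqref{turn} along this curve. The terms $m'-m$ add up to $-J$. A trail between two arcs of type (A) is entered on the left and exited on the right, so its last term vanishes. There are at most $2\nu$ other trails, and the last term of each has absolute value at most $2$. Hence $J\le4+4\nu\le8\nu$, which contradicts $J\ge9\nu$.

Some unfinished finger can therefore always advance. There are $O(N^2)$ segments, each is found in polynomial time, and the last segment of each finger ends at its recorded tip.
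\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Simulate the moves in their true order, keeping only the clock and the current summary. The initial summary is trivial. By Lemma~\ref{replay} we can find the endpoints of a given segment, or the segments containing a given node, in polynomial time and $O(k\log N)$ space. Such queries determine the next move. The old summary together with this move then answers the same queries for the new configuration.

Run through all corners of the new configuration, classify their blockers, and accumulate the new summary. By Lemma~\ref{few} it never exceeds $O(k\log N)$ bits. Then discard the old summary. At most two summaries and one run of Lemma~\ref{replay} are in memory at once. All fingers stop within $O(N^2)$ time steps and $k\le(N+1)^2$, so the total time is polynomial.
\end{proof}

\section{Computational power of $k$ fingers}
\label{power}

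A different device is built for each input length $n$. The appropriate comparison is therefore with Turing machines that receive a read-only advice string of polynomial length, depending only on $n$.

\begin{theorem}\label{main}
Let $1\le k(n)\le n^{O(1)}$. For a family of functions $f_n:\{0,1\}^n\to\{0,1\}$, the following are equivalent.
\begin{enumerate}
\item The family is computed under the right-angle rule by devices of side $n^{O(1)}$ with $k(n)$ working fingers.
\item The family is computed by a Turing machine with polynomial advice in polynomial time and, simultaneously, in work space $O(k(n)\log n)$.
\end{enumerate}
In particular one finger, or any fixed number of fingers, gives exactly $\mathsf{L}/\mathrm{poly}$. Polylogarithmically many fingers give $\mathsf{SC}/\mathrm{poly}$, and polynomially many give $\mathsf{P}/\mathrm{poly}$.
\end{theorem}

Here $\mathsf L$ is logarithmic space, $\mathsf{SC}$ is simultaneous polynomial time and polylogarithmic space, and $\mathsf P$ is polynomial time.

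\begin{proof}
Assume (1). Take the description of the device as advice, use Theorem~\ref{upper}, and inspect the window.

Assume (2). We use the standard passage from space to circuit width (see~\cite{pippenger}). Store the work tape, the state and the binary head positions in $S=O(k\log n)$ registers. One step of the machine is then a fixed polynomial-length list of instructions with $O(\log n)$ scratch registers. It runs through all possible positions of each head, fetches the symbol at the position that matches, and writes the updates in the same way. The advice bits are constants. We obtain a program with $L=n^{O(1)}$ and $4^{S/k}=n^{O(1)}$, and Theorem~\ref{lower} gives (1).
\end{proof}

The same theorems describe the problem of deciding whether a given node of a given device is eventually occupied under the right-angle rule. By Theorem~\ref{upper} it lies in $\mathsf L$ for fixed $k$, and in $\mathsf{SC}$ for $k=(\log N)^{O(1)}$. For each fixed $\epsilon>0$ it is $\mathsf P$-complete when $k\le N^\epsilon$. To see this, apply Theorem~\ref{lower} with $k=S$ to an instance of the circuit value problem. Replace the present input fingers by obstacles, map the answer to the values $0,1$ so that its window is one node, and pad the square with empty space. The coordinates in Lemma~\ref{layout} are computable in logarithmic space.

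\section{Discussion}
\label{discussion}

In the half-adder of~\cite{source} a finger stands for one bit, by being present or absent. Here it carries a whole number in its position. A collision with an obstacle looks up a table, and a collision with a neighbouring body computes a maximum. These two operations are enough for arbitrary programs, with no splitting or crossing of fingers. Theorem~\ref{upper} shows that under the right-angle rule no other design extracts more than a constant factor of additional memory from the same number of fingers.

The results have several limits. The constructions hold under both rules, but the upper bound is proved only for right-angle turns, and Lemma~\ref{link} uses the equality of the fingers' speeds. Theorem~\ref{main} allows several copies of an input, as~\cite{source} does; one copy is enough whenever the program reads each input once. Outputs are read in windows inside the spiral. We have not treated branching fingers or the geometric problems studied in~\cite{source}.

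Finally, these are theorems about the mobile automata model, and no experiment or simulation is reported. The layouts have large constants and require some bars to be placed to within one finger width. A natural first laboratory test is the collision on which all the spiral devices rest, in which a finger is deflected by the nearer of a fixed bar and a previously grown body.

\begin{thebibliography}{99}

\bibitem{source} A.~Adamatzky, S.~Kitson, B.~De Lacy Costello, M.~A.~Matranga and D.~Younger, Computing with liquid crystal fingers: models of geometric and logical computation, \emph{Phys. Rev. E} 84 (2011), 061702; arXiv:1111.2944.

\bibitem{ft} E.~Fredkin and T.~Toffoli, Conservative logic, \emph{Int. J. Theor. Phys.} 21 (1982), 219--253.

\bibitem{kd} \v Z.~Kos and J.~Dunkel, Nematic bits and universal logic gates, \emph{Sci. Adv.} 8 (2022); arXiv:2008.13094.

\bibitem{gm} D.~Griffeath and C.~Moore, Life without Death is P-complete, \emph{Complex Systems} 10 (1996), 437--447.

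\bibitem{ee} D.~Eppstein and J.~Erickson, Raising roofs, crashing cycles, and playing pool: applications of a data structure for finding pairwise interactions, \emph{Discrete Comput. Geom.} 22 (1999), 569--592.

\bibitem{turmites} D.~Maldonado, A.~Gajardo, B.~Hellouin de Menibus and A.~Moreira, Nontrivial turmites are Turing-universal, arXiv:1702.05547.

\bibitem{nt} S.~Nalin and G.~Theyssier, On turedo hierarchies and intrinsic universality, arXiv:2205.04103.

\bibitem{bh} H.~W.~J.~Bl\"ote and H.~J.~Hilhorst, Spiralling self-avoiding walks: an exact solution, \emph{J. Phys. A} 17 (1984), L111--L115.

\bibitem{marked} F.~Commoner, A.~W.~Holt, S.~Even and A.~Pnueli, Marked directed graphs, \emph{J. Comput. System Sci.} 5 (1971), 511--523.

\bibitem{pippenger} N.~Pippenger, On simultaneous resource bounds, \emph{Proc. 20th IEEE Symposium on Foundations of Computer Science} (1979), 307--311.

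\end{thebibliography}

\end{document}
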